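\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\R}{\mathbb R}
\newcommand*{\G}{\mathbb G}
\newcommand*{\dsr}{\mathrm{d_{SR}}}
\newcommand*{\e}{\mathrm e}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}
\newcommand*{\bu}{\mathbf u}
\newcommand*{\hX}{\widehat X}
\newcommand*{\hY}{\widehat Y}
\newcommand*{\hE}{\widehat E}
\newcommand*{\hL}{\widehat\Lambda}

\title{On a path-lifting proof of the Whitney extension property\\
for horizontal curves in sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

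\begin{document}
\maketitle

\begin{abstract}
Sacchelli and Sigalotti proved that an equiregular sub-Riemannian manifold has
the Whitney $C^1$ extension property for horizontal curves when its nilpotent
approximations are strongly pliable. We give an elementary proof of this
theorem. We first write the differential of the endpoint map in terms of
rescaled brackets, where it is governed by a linear equation that stays regular
at scale zero. We then fill the gaps of the data by lifting one explicit path.
No Ball-Box estimate, moving privileged coordinates or topological degree is
needed. The same proof covers all step-2 manifolds, singular ones included,
without desingularization.
\end{abstract}

\section{Introduction}

Sub-Riemannian manifolds describe systems that can reach every configuration
although they may move, at each instant, only in certain directions. The
admissible motions, called \emph{horizontal curves}, determine the metric. Many
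questions of geometric measure theory and of control on these spaces therefore
come down to constructing horizontal curves with a prescribed behavior.

Whitney's extension problem is a basic question of this kind. Positions and
velocities are assigned on a closed set $K\subset\R$, and one looks for a
continuously differentiable horizontal ($C^1_H$) curve taking these values. In
Euclidean space it suffices that the data obey a uniform first-order Taylor
formula \cite{Whi34}. A sub-Riemannian manifold has the \emph{$C^1_H$ extension
property} if this remains true with the remainder measured in the
sub-Riemannian distance.

S.~Zimmerman established this property for the Heisenberg group \cite{Zim18}.
N.~Juillet and M.~Sigalotti showed that in Carnot groups it is equivalent to
\emph{pliability}, that is, to the openness of the endpoint map at constant
controls \cite{JS17}. A version for prescribed sets of directions is due to
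G.~Speight and S.~Zimmerman \cite{SZ25}. For the related problem of Lusin
approximation we refer to \cite{Spe16,LDS16,SZ26}.

The passage to manifolds was made by L.~Sacchelli and M.~Sigalotti \cite{SS18}.
Their main theorem gives the extension property for equiregular manifolds whose
nilpotent approximations are \emph{strongly pliable}, and they deduce it for all
step-2 manifolds. F.~Jean, M.~Sigalotti and A.~Socionovo later proved that
pliability and strong pliability are equivalent \cite{JSS26}. The argument of
\cite{SS18}, the only proof of the theorem that we know of, blows up the
manifold around a moving point. It relies on continuously varying privileged
coordinates, the uniform Ball-Box theorem, a reformulation of the Whitney
condition by dilations, and topological degree. The step-2 case also requires
second-order conditions on the endpoint map and a lift of the data to a
desingularization.

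In this paper we prove both results without these tools. We compare the
\emph{differentials} of the endpoint maps of the manifold and of the Carnot
group, and never the maps themselves. Once expressed in rescaled brackets, both
differentials are computed by the same linear equation, at different values of
its parameters. What remains is to make use of the equality of two endpoints in
the group, which is not a statement about differentials. Such an equality gives
a closed loop, and every multiple of the control of a loop again gives a loop.
In the manifold, the endpoints of these multiples therefore trace a path of
small rescaled speed. Lifting this path to the space of controls fills a gap of
$K$ exactly.

Several ingredients come from earlier work. The scheme that fills each gap by a
nearly optimal control, found in a finite-dimensional family, follows
\cite{JS17,SS18}. Rescaled brackets and the behavior of their structure
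functions are classical \cite{NSW85,Gro96}. Lifting a path through the endpoint
map is the continuation method of H.~Sussmann and Y.~Chitour
\cite{Sus93,Chi06}. At singular points we use a group of larger dimension than
the manifold, in the spirit of \cite{RS76} and of the osculating groups
described in \cite{Moh22}. Our contribution is to combine these ideas with the
shrinking of loops. No result of \cite{JS17,SS18} is used in the proofs.

\subsection{Walkthrough of the article}

Section~\ref{S:SRG} fixes the setting and computes the differential of the
endpoint map (Lemma~\ref{L:variation}). Section~\ref{S:Whitney} recalls the
Whitney condition and reduces the problem to a compact set and a single frame.
Section~\ref{S:pliability} contains the extension theorem
(Theorem~\ref{T:main}), whose core is Lemma~\ref{L:gap}, and its application to
step-2 manifolds (Corollary~\ref{C:step2}).

\section{Sub-Riemannian geometry}\label{S:SRG}

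\subsection{Manifolds, frames and controls}

We work in the setting of \cite{ABB20,SS18}. A \emph{sub-Riemannian manifold}
is a connected manifold $M$ of dimension $d$, together with a Euclidean vector
bundle $U\to M$ of rank $m$ and a smooth bundle morphism $\phi:U\to TM$, not
necessarily injective. The images of the smooth sections of $U$ are the
\emph{horizontal vector fields}. They form a module $\Delta$, which is assumed
to be bracket generating. Put $\Delta^1=\Delta$ and
$\Delta^{k+1}=\Delta^k+[\Delta,\Delta^k]$. The manifold is \emph{equiregular}
if each $\dim\Delta^k_q$ is independent of $q$, and \emph{of step 2} if
$\Delta^2_q=T_qM$ for all $q$.

A \emph{control} of an absolutely continuous curve $\gamma$ is a measurable,
locally bounded map $s\mapsto\bu(s)\in U_{\gamma(s)}$ such that
$\dot\gamma=\phi(\bu)$ almost everywhere. The curve is $C^1_H$ if it has a
continuous control. The distance $\dsr(p,p')$ is the infimum of $\int|\bu|$
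over the controls of curves from $p$ to $p'$. By the Chow--Rashevskii theorem,
any two points are joined by finitely many arcs of integral curves of
horizontal vector fields.

In a chart around a point $q$ we have $|\phi(\bu)|\le c|\bu|$ locally, for some
constant $c$. Hence a curve that starts near $q$ and has a control of small
$L^1$ norm stays near $q$. For the same reason, the Euclidean distance is at
most $c\,\dsr$ near $q$.

A \emph{frame} $X=(X_1,\dots,X_m)$ on an open set $\Omega$ is the image under
$\phi$ of an orthonormal frame of $U|_\Omega$. It identifies controls in
$\Omega$ with $\R^m$-valued functions. We write $X_u=\sum_i u_iX_i$ for
$u\in\R^m$. For $\alpha\in L^\infty([0,T],\R^m)$, we denote by $E_p(\alpha)$
the endpoint of the solution of $\dot\gamma=X_{\alpha(s)}(\gamma)$,
$\gamma(0)=p$.

\subsection{Nilpotent approximation and Carnot models}

A \emph{Carnot group} is a connected, simply connected Lie group $\G$ whose Lie
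algebra splits as $\mathfrak g_1\oplus\dots\oplus\mathfrak g_r$, with
$[\mathfrak g_1,\mathfrak g_k]=\mathfrak g_{k+1}$ and $\mathfrak g_{r+1}=0$.
Given left-invariant fields $\hX_1,\dots,\hX_m$ spanning $\mathfrak g_1$, we
write $\hE(\alpha)$ for the endpoint of the trajectory of $\alpha$ starting at
the identity $1_\G$. For $\theta>0$, multiplication by $\theta$ on
$\mathfrak g_1$ extends to an automorphism of $\G$, which sends $\hE(\alpha)$
to $\hE(\theta\alpha)$. Consequently
\begin{equation}\label{E:loops}
\hE(\alpha)=1_\G\quad\Longrightarrow\quad
\hE(\theta\alpha)=1_\G\ \text{ for all }\theta\ge0.
\end{equation}

The hypothesis of the theorem concerns the following classical object
\cite{Bel96,Jea14}. Let $M$ be equiregular and let $X$ be a frame near $q$. In
privileged coordinates at $q$, with associated dilations $\delta_\lambda$, the
fields $\lambda(\delta_{1/\lambda})_*X_i$ converge to fields $\hX_i$ as
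$\lambda\to0^+$, locally uniformly on $\R^d$ with all derivatives. The $\hX_i$
are left-invariant for a Carnot group law on $\R^d$ and span its first layer.
This group is the \emph{nilpotent approximation at $q$}. We need only its
bracket relations, which we isolate in a definition.

\begin{definition}\label{D:model}
Let $X$ be a frame near $q$. A Carnot group $\G$, with fields
$\hX_1,\dots,\hX_m$ spanning its first layer, is a \emph{model of $X$ at $q$}
if there exist a basis $\hY_1,\dots,\hY_N$ of its Lie algebra, positive
integers $w_1,\dots,w_N$, and smooth vector fields $Y_1,\dots,Y_N$ and
functions $r_i^k,c_{ij}^k$ near $q$, such that
\begin{align}
X_i&=\sum_{w_k=1}r_i^k\,Y_k, &
[X_i,Y_j]&=\sum_{w_k\le w_j+1}c_{ij}^k\,Y_k,\label{E:relM}\\
\hX_i&=\sum_{w_k=1}r_i^k(q)\,\hY_k, &
[\hX_i,\hY_j]&=\sum_{w_k=w_j+1}c_{ij}^k(q)\,\hY_k.\label{E:relG}
\end{align}
The $Y_k$ need not be linearly independent.
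\end{definition}

\begin{lemma}\label{L:model}
If $M$ is equiregular, its nilpotent approximation at $q$ is a model of $X$ at
$q$.
\end{lemma}

\begin{proof}
Choose iterated brackets $Y_1,\dots,Y_d$ of the $X_i$, of lengths
$w_1,\dots,w_d$, such that for each $s$ those of length at most $s$ form a
basis of $\Delta^s_q$. By equiregularity the same holds at nearby points, which
gives \eqref{E:relM}. Let $\hY_k$ be the same brackets of the $\hX_i$, so that
$\lambda^{w_k}(\delta_{1/\lambda})_*Y_k\to\hY_k$. Multiply the two identities
\eqref{E:relM} by $\lambda$ and $\lambda^{w_j+1}$ respectively, push them
forward by $\delta_{1/\lambda}$, and let $\lambda\to0^+$. This gives
\eqref{E:relG}. The span of $\hY_1,\dots,\hY_d$ then contains the $\hX_i$ and
is stable under bracketing with them. So it is the whole Lie algebra, which has
dimension $d$.
\end{proof}

\subsection{Uniform first variation of the endpoint map}

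Fix a model of $X$ at $q$, with its data defined on a coordinate neighborhood
$\Omega_0$ of $q$. For $\xi\in\R^N$ and $t\ge0$, set
\[
Y^t_\xi=\sum_k t^{w_k}\xi_kY_k,\qquad \hY_\xi=\sum_k\xi_k\hY_k .
\]
For $y\in\Omega_0$ and $u\in\R^m$, define matrices $R$ and $C$ by
\[
R(y)_{ki}=r_i^k(y),\qquad
C(t,y,u)_{kj}=\sum_i u_i\,t^{w_j+1-w_k}c_{ij}^k(y),
\]
where the coefficients absent from \eqref{E:relM} are zero. No negative power
of $t$ occurs, so $C$ is smooth up to $t=0$. Relations \eqref{E:relM} and
\eqref{E:relG} become
\begin{equation}\label{E:rel}
tX_u=Y^t_{Ru},\quad [tX_u,Y^t_\xi]=Y^t_{C(t,\cdot,u)\xi},\qquad
\hX_u=\hY_{R(q)u},\quad [\hX_u,\hY_\xi]=\hY_{C(0,q,u)\xi}.
\end{equation}

Let $\alpha,h\in L^\infty([0,T],\R^m)$, and let $\gamma$ be the trajectory of
$t\alpha$ starting at $p$. Assume that $\gamma$ is defined on $[0,T]$ and stays
in $\Omega_0$, as happens when $p$ is close to $q$ and $t\|\alpha\|_{L^1}$ is
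small. Define $\Lambda_{p,t}(\alpha,h)=\xi(T)$, where
\begin{equation}\label{E:linear}
\dot\xi+C(t,\gamma,\alpha)\,\xi=R(\gamma)\,h,\qquad \xi(0)=0.
\end{equation}
We write $\hL=\Lambda_{q,0}$. In this case $\gamma$ is constant and equal to
$q$.

\begin{lemma}\label{L:variation}
The vector $\Lambda_{p,t}(\alpha,h)$ depends continuously on $(p,t,\alpha,h)$,
up to and including $t=0$, for the $L^1$ topology on $\alpha$ and $h$. Moreover,
\[
\frac{\diff}{\diff\varepsilon}\Big|_{\varepsilon=0}
E_p\big(t(\alpha+\varepsilon h)\big)
=Y^t_{\Lambda_{p,t}(\alpha,h)}\big(E_p(t\alpha)\big),\qquad
\frac{\diff}{\diff\varepsilon}\Big|_{\varepsilon=0}\hE(\alpha+\varepsilon h)
=\hY_{\hL(\alpha,h)}\big(\hE(\alpha)\big).
\]
\end{lemma}

\begin{proof}
By Gronwall's lemma, $\gamma$ depends continuously on $(p,t,\alpha)$ in the
uniform norm. The coefficients of \eqref{E:linear} thus vary continuously in
$L^1$, and a second use of Gronwall's lemma gives the continuity of $\xi(T)$.

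Put $V=tX_{\alpha(s)}$. In coordinates, the derivative of the trajectory with
respect to $\varepsilon$ is the unique solution of $\dot J-DV\,J=tX_h$,
$J(0)=0$, all fields being evaluated along $\gamma$. The function
$J(s)=Y^t_{\xi(s)}(\gamma(s))$ is that solution, because \eqref{E:rel} and
\eqref{E:linear} give
\[
\dot J-DV\,J=Y^t_{\dot\xi}+[V,Y^t_\xi]=Y^t_{\dot\xi+C\xi}=Y^t_{Rh}=tX_h .
\]
The same computation in $\G$, with the last two identities of \eqref{E:rel},
proves the second formula.
\end{proof}

\section{The $C^1_H$-Whitney condition}\label{S:Whitney}

\subsection{Whitney condition and extension property}

Let $K\subset\R$ be closed, and let $f:K\to M$ and $L:K\to TM$ be continuous.
Suppose first that $K$ is compact and that $f(K)$ lies in the domain of a frame
$X$. The pair $(f,L)$ \emph{satisfies $\mathcal P_X$} if there is a continuous
$u:K\to\R^m$ such that $L(s)=X_{u(s)}(f(s))$ and
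\begin{equation}\label{E:Whitney}
\dsr\big(f(s'),\e^{(s'-s)X_{u(s)}}f(s)\big)=o(|s'-s|)
\quad\text{as }|s'-s|\to0,\text{ uniformly for }s,s'\in K.
\end{equation}

\begin{definition}[{\cite[Definitions~3.2 and 3.3]{SS18}}]
The pair $(f,L)$ satisfies the \emph{$C^1_H$-Whitney condition} if each point
of $K$ has a compact neighborhood in $K$ on which $\mathcal P_X$ holds for some
frame $X$. The manifold has the \emph{$C^1_H$ extension property} if every such
pair, on every closed set $K$, is the restriction of $(\gamma,\dot\gamma)$ for
some $C^1_H$ curve $\gamma:\R\to M$.
\end{definition}

A \emph{gap} of $K$ is a bounded connected component of $\R\setminus K$.

\subsection{Reduction to a single frame}

When no bound on the control is required, a gap can always be filled.

\begin{lemma}\label{L:connect}
Given $a<b$ and $\bu_a,\bu_b\in U$, some curve on $[a,b]$ has a continuous
control with end values $\bu_a$ and $\bu_b$.
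\end{lemma}

\begin{proof}
On a short initial interval, use the control that goes linearly from $\bu_a$ to
$0$ in some frame. Do the same backward from $b$ with $\bu_b$. Join the two
points so obtained by finitely many integral arcs of horizontal vector fields,
and run through each arc with a speed that vanishes at both of its ends.
\end{proof}

\begin{proposition}\label{P:local}
Suppose that, whenever $(f,L)$ satisfies $\mathcal P_X$ on a nonempty compact
set $K$, there is a curve $\gamma$ on $[\min K,\max K]$ with a continuous
control $\bu$ such that $(\gamma,\phi(\bu))=(f,L)$ on $K$. Then $M$ has the
$C^1_H$ extension property.
\end{proposition}

\begin{proof}
Let $(f,L)$ satisfy the Whitney condition on a closed set $K$. After adding
isolated points with $L=0$, we may assume that $K$ is unbounded above and
below. Choose an increasing sequence $(s_j)_{j\in\mathbb Z}$ tending to
$\pm\infty$ such that, on each nonempty $K_j=K\cap[s_j,s_{j+1}]$, property
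$\mathcal P_X$ holds for some frame. Since $\partial K$ is nowhere dense, we
can take all the $s_j$ outside $\partial K$.

Extend the data to the convex hull of each $K_j$ by the assumption. The
remaining part of $\R$ consists of the gaps containing some $s_j$, which form a
locally finite family. Fill them by Lemma~\ref{L:connect}, matching the
controls at their ends. The resulting curve extends $(f,L)$, and its control is
continuous except possibly at the $s_j$ interior to $K$. Near such a point the
curve is $f$ and its velocity is $L$, so the Whitney condition provides a
continuous control there too. Convex combinations of controls of a curve are
controls of that curve. A partition of unity on $\R$ therefore gives a global
continuous control.
\end{proof}

\section{Strong pliability and the $C^1_H$ extension property}
\label{S:pliability}

\subsection{Strong pliability}

Let $\mathcal C_0$ be the space of continuous maps $[0,1]\to\R^m$ vanishing at
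$0$, and let $\mathcal C_{00}$ be the subspace of those vanishing also at $1$.

\begin{definition}[{\cite[Definition~4.1]{SS18}}]
Let $\G$ be a Carnot group whose first layer is spanned by
$\hX_1,\dots,\hX_m$. For $u\in\R^m$, define
$\mathcal F^u(v)=(\hE(u+v),v(1))$ on $\mathcal C_0$. The vector $u$ is
\emph{strongly pliable} if there are $v\in\mathcal C_0$ of arbitrarily small
uniform norm such that $\mathcal F^u(v)=\mathcal F^u(0)$ and $\mathcal F^u$ is
a submersion at $v$. The group is strongly pliable if every $u$ is. On an
equiregular manifold, the pair $(q,u)$ is strongly pliable if $u$ is strongly
pliable in the nilpotent approximation at $q$.
\end{definition}

A change of frame acts on $(\hX_1,\dots,\hX_m)$ by a constant orthogonal
matrix. So the strong pliability of all pairs $(q,u)$ does not depend on the
frames. Since $h\mapsto h(1)$ is onto with kernel $\mathcal C_{00}$, the
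conditions on $v$ amount to
\begin{equation}\label{E:SP}
v\in\mathcal C_{00},\qquad \hE(u+v)=\hE(u),\qquad
D\hE(u+v)|_{\mathcal C_{00}}\ \text{is onto}.
\end{equation}

The \emph{free step-2 group} is $\R^m\times\bigwedge^2\R^m$ with the law
$(x,z)(x',z')=(x+x',z+z'+\frac12x\wedge x')$ and the fields
$\hX_u(x,z)=(u,\frac12x\wedge u)$. The next fact is known \cite{JS17,SS18}. We
check it by an explicit choice of $v$.

\begin{lemma}\label{L:free}
The free step-2 group is strongly pliable.
\end{lemma}

\begin{proof}
Here
$\hE(\alpha)=\big(\int_0^1\alpha,\
\frac12\iint_{s<s'}\alpha(s)\wedge\alpha(s')\diff s\diff s'\big)$.
For $\varepsilon>0$, take $\alpha=u+v$ with
\[
v_i(s)=\varepsilon\big(\cos2\pi is-\cos2\pi(m+i)s\big),\qquad 1\le i\le m.
\]
Then $v\in\mathcal C_{00}$, $\int_0^1v=0$ and $\alpha(1-s)=\alpha(s)$. The
substitution $(s,s')\mapsto(1-s',1-s)$ changes the sign of the double integral,
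which therefore vanishes. Thus $\hE(\alpha)=(u,0)=\hE(u)$.

With $x(s)=\int_0^s\alpha$, we have
$D\hE(\alpha)h=\big(\int_0^1h,\ \int_0^1(x-\frac u2)\wedge h\big)$. A covector
annihilating the image of $\mathcal C_{00}$ consists of a linear form $\mu$ and
a skew form $\omega$ with $\mu+\omega(x(s)-\frac u2,\cdot)=0$ for all $s$.
Differentiating gives $\omega(u+v(s),\cdot)=0$, hence $\omega(v(s),\cdot)=0$
because $v(0)=0$. The functions $v_i$ are linearly independent, so the values
of $v$ span $\R^m$. Therefore $\omega=0$ and $\mu=0$, which proves
\eqref{E:SP}.
\end{proof}

\subsection{From strong pliability to the extension property}

The first assertion below is \cite[Theorem~4.11]{SS18}.

\begin{theorem}\label{T:main}
An equiregular sub-Riemannian manifold in which all pairs $(q,u)\in M\times\R^m$
are strongly pliable has the $C^1_H$ extension property. More generally, so
does any sub-Riemannian manifold in which every frame has a strongly pliable
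model at each point of its domain.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:model} it suffices to prove the second assertion, and we do so
by checking the assumption of Proposition~\ref{P:local}. Let $(f,L)$ satisfy
$\mathcal P_X$ on a compact set $K$, with $u$ as in \eqref{E:Whitney}, and
enumerate the gaps $(a_n,b_n)$ of $K$. A \emph{filling} of the $n$-th gap is a
continuous control $\alpha:[a_n,b_n]\to\R^m$, with end values $u(a_n)$ and
$u(b_n)$, that steers $f(a_n)$ to $f(b_n)$ within the domain of $X$. Set
\[
\eta_n=\inf\{\|\alpha-u(a_n)\|_\infty\mid
\alpha\text{ is a filling of }(a_n,b_n)\}\in[0,+\infty].
\]
If there are infinitely many gaps, then $t_n=b_n-a_n\to0$. Along any
subsequence on which $a_n$ converges to some $\tau\in K$, apply
Lemma~\ref{L:gap} below with
\[
(p_n,u_n)=(f(a_n),u(a_n)),\qquad (p_n',u_n')=(f(b_n),u(b_n)),\qquad
(q,\bar u)=(f(\tau),u(\tau)).
\]
After the change of time $s\mapsto a_n+t_ns$, it shows that $\eta_n\to0$ along
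this subsequence. Since $K$ is compact, $\eta_n\to0$.

Fill the finitely many gaps with $\eta_n=+\infty$ by Lemma~\ref{L:connect}. On
each other gap, use a filling with $\|\alpha-u(a_n)\|_\infty<\eta_n+1/n$.
Together with $(f,u)$ on $K$, this defines maps $\gamma$ and $\bu$ on
$[\min K,\max K]$. It remains to show that, at each $\tau\in K$, $\bu$ is
continuous and $\dot\gamma(\tau)=L(\tau)$.

We argue on the right of $\tau$, the left being symmetric. There is nothing to
prove if $\tau$ is $\max K$ or the left end of a gap. Otherwise, let
$s\to\tau^+$ and put $a=\max(K\cap[\tau,s])$. Either $a=s$, or $s$ lies in a
gap with $a_n=a$, whose index $n$ tends to infinity. So, uniformly on $[a,s]$,
the control tends to $u(\tau)$, and hence $\gamma$ tends to $f(\tau)$. This
proves continuity, and in a chart around $f(\tau)$ it gives the first of the
two estimates
\[
\gamma(s)-f(a)=(s-a)\big(L(\tau)+o(1)\big),\qquad
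f(a)-f(\tau)=(a-\tau)\big(L(\tau)+o(1)\big).
\]
The second follows from \eqref{E:Whitney}. Their sum shows that the right
derivative of $\gamma$ at $\tau$ is $L(\tau)$.
\end{proof}

\begin{lemma}\label{L:gap}
Let $\bar u$ be strongly pliable in a model of $X$ at $q$. Suppose that
$t_n\to0^+$, $p_n\to q$, $u_n\to\bar u$, $u_n'\to\bar u$, and
\[
\dsr\big(p_n',\e^{t_nX_{u_n}}p_n\big)=o(t_n).
\]
Then, for every $\eta>0$ and all large $n$, there is a continuous
$\alpha:[0,1]\to\R^m$ such that
\[
\alpha(0)=u_n,\qquad\alpha(1)=u_n',\qquad\|\alpha-\bar u\|_\infty<\eta,\qquad
E_{p_n}(t_n\alpha)=p_n'.
\]
\end{lemma}

\begin{proof}
All the trajectories in $M$ considered below start at points tending to $q$ and
have controls of $L^1$ norm $O(t_n)$. For large $n$ they are thus well defined
and stay in $\Omega_0$.

\medskip\noindent{\it Step 1:} a family of controls with the right end values.

Take $v$ satisfying \eqref{E:SP} for $\bar u$, with $\|v\|_\infty<\eta/2$. By
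Lemma~\ref{L:variation}, there are $h_1,\dots,h_N\in\mathcal C_{00}$ such that
the vectors $\hL(\bar u+v,h_k)$ form the standard basis of $\R^N$. For
$x\in\R^N$ with $|x|\le1$, set
\[
\alpha_{n,x}(s)=(1-s)u_n+su_n'+v(s)+\sum_kx_kh_k(s),\qquad
G_n(x)=E_{p_n}(t_n\alpha_{n,x}).
\]
Let $A_n(x)$ be the matrix with columns $\Lambda_{p_n,t_n}(\alpha_{n,x},h_k)$.
By Lemma~\ref{L:variation},
\begin{equation}\label{E:DG}
DG_n(x)\zeta=Y^{t_n}_{A_n(x)\zeta}\big(G_n(x)\big),\qquad\zeta\in\R^N,
\end{equation}
and $A_n(x)$ tends to the identity as $(n,x)\to(\infty,0)$. Hence there is
$\rho\in(0,1)$ such that, for all large $n$ and all $|x|\le\rho$, the matrix
$A_n(x)$ is invertible and
\[
\|A_n(x)^{-1}\|\le2,\qquad\|\alpha_{n,x}-\bar u\|_\infty<\eta.
\]
It suffices to solve $G_n(x)=p_n'$ with $|x|\le\rho$.

\medskip\noindent{\it Step 2:} a slow path from $G_n(0)$ to $p_n'$.

By the definition of $\dsr$, there are controls $z_n$ on $[0,1]$ with
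$\|z_n\|_{L^1}\to0$ such that $t_nz_n$ steers $\e^{t_nX_{u_n}}p_n$ to $p_n'$.
Let $\ell_n$ be the control on $[0,3]$ obtained by concatenating
\[
s\mapsto-\alpha_{n,0}(1-s),\qquad\text{the constant }u_n,\qquad z_n.
\]
Then $t_n\ell_n$ steers $G_n(0)$ back to $p_n$, then to $\e^{t_nX_{u_n}}p_n$,
and finally to $p_n'$. So the path
\[
\sigma_n(\theta)=E_{G_n(0)}(t_n\theta\ell_n),\qquad\theta\in[0,1],
\]
joins $G_n(0)$ to $p_n'$. By Lemma~\ref{L:variation} it satisfies
\begin{equation}\label{E:sigma}
\sigma_n'(\theta)=Y^{t_n}_{\beta_n(\theta)}\big(\sigma_n(\theta)\big),
\qquad\text{where }\ \beta_n(\theta)=\Lambda_{G_n(0),t_n}(\theta\ell_n,\ell_n).
\end{equation}

The controls $\ell_n$ converge in $L^1$ to the concatenation $\ell$ of
$s\mapsto-\bar u-v(1-s)$, $\bar u$ and $0$. By left-invariance and
\eqref{E:SP},
\[
\hE(\ell)=\hE(\bar u+v)^{-1}\,\hE(\bar u)=1_\G.
\]
By \eqref{E:loops}, the map $\theta\mapsto\hE(\theta\ell)$ is constant on
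$[0,1]$. Since the $\hY_k$ are pointwise independent, differentiating it gives
$\hL(\theta\ell,\ell)=0$. The continuity of $\Lambda$ and the compactness of
$[0,1]$ now imply that $\beta_n\to0$ uniformly.

\medskip\noindent{\it Step 3:} lifting the path.

Take $n$ so large that $2\|\beta_n\|_\infty\le\rho$, and consider
\[
x'(\theta)=A_n(x(\theta))^{-1}\beta_n(\theta),\qquad x(0)=0.
\]
The right-hand side is continuous and of norm at most $\rho$ on
$[0,1]\times\{|x|\le\rho\}$. By Peano's theorem there is a solution on $[0,1]$
with values in $\{|x|\le\rho\}$. By \eqref{E:DG} and \eqref{E:sigma}, the
curves $G_n(x(\theta))$ and $\sigma_n(\theta)$ both solve
$y'=Y^{t_n}_{\beta_n(\theta)}(y)$, $y(0)=G_n(0)$. This equation is smooth in
$y$, so they coincide. At $\theta=1$ we obtain $G_n(x(1))=p_n'$.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.13]{SS18}}]\label{C:step2}
Every sub-Riemannian manifold of step 2, equiregular or not, has the $C^1_H$
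extension property.
\end{corollary}

\begin{proof}
Given a frame $X$ and a point $q$, take as $Y_k$ the fields $X_i$, with weight
$1$, and the fields $[X_i,X_j]$, $i<j$, with weight $2$. Let $\hY_k$ be the
corresponding fields on the free step-2 group. For the $X_i$, and for their
brackets with the $Y_j$ of weight $1$, relations \eqref{E:relM} and
\eqref{E:relG} hold with the same constant coefficients. If $w_j=2$, then
$[X_i,Y_j]$ is a smooth combination of the $Y_k$ near $q$, because these span
the tangent spaces. In this case $[\hX_i,\hY_j]=0$ and no $w_k$ equals $3$, so
\eqref{E:relG} holds as well. The free step-2 group is therefore a model of $X$
at $q$, and Lemma~\ref{L:free} and Theorem~\ref{T:main} apply.
\end{proof}

\begin{remark}
To extend a given pair $(f,L)$, the proof uses strong pliability only at the
pairs $(f(\tau),u(\tau))$, $\tau\in K$. It thus also gives a counterpart on
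manifolds of the directional extension theorem of \cite{SZ25}. Moreover, by
\cite[Theorem~1.1]{JSS26}, strong pliability may be replaced by pliability in
Theorem~\ref{T:main}.
\end{remark}

\end{document}
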